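\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\title{A Short Proof of the Classification of\\ Continuous Interval Exchange Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\co{\colon\thinspace}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\mathcal{E}$ be the group of interval exchange transformations of $[0,1)$. Novak proved that, for any group topology on $\mathcal{E}$ compatible with the length coordinates, the continuous homomorphisms $\mathbb{R}\to\mathcal{E}$ are exactly the conjugates of one-parameter subgroups of standard torus actions. We give a short, self-contained proof. The Baire Category Theorem and Cauchy's functional equation show that the action is locally a translation, and the orbit maps then provide the conjugacy.
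\end{abstract}

\section{Introduction}

An interval exchange transformation is a bijection of $[0,1)$ obtained by cutting it into finitely many half-open intervals and translating each of them. (Throughout, half-open intervals have the form $[a,b)$.) These maps form a group $\mathcal{E}$, and an \emph{action} of $\mathbb{R}$ will mean a homomorphism $t\mapsto f_t$ from $\mathbb{R}$ to $\mathcal{E}$.

The dynamics of a single interval exchange is surveyed by Viana {\bf\cite{Viana06}}, and the subgroups of $\mathcal{E}$ by Dahmani {\bf\cite{Dahmani19}}. Novak showed that $\mathcal{E}$ has no distortion elements {\bf\cite{Novak09}} and classified the continuous actions of $\mathbb{R}$ {\bf\cite{Novak10}}. Dahmani, Fujiwara and Guirardel {\bf\cite{DFG13}} proved that a divisible element of $\mathcal{E}$ is conjugate to a continuous map of a union of circles and intervals, and that a connected Lie group which embeds in $\mathcal{E}$ is abelian. Cornulier {\bf\cite{Cornulier18}} developed a general method for removing discontinuities by conjugacy, and Barrios {\bf\cite{Barrios22}} obtained an analogue of Novak's classification for piecewise absolutely continuous maps of the circle. The purpose of this paper is to give a simpler proof of Novak's classification. None of the results just mentioned is used.

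The statement requires some notation. Let
\[
\Lambda_n=\Big\{\lambda\in\mathbb{R}^n\co \lambda_i>0,\ \sum\lambda_i=1\Big\}.
\]
For a permutation $\pi\in\Sigma_n$ and a vector $\lambda$ in the closed simplex $\overline{\Lambda}_n$, put
\[
\beta_j(\lambda)=\sum_{i\le j}\lambda_i,\qquad
I_j(\lambda)=\big[\beta_{j-1}(\lambda),\beta_j(\lambda)\big),\qquad
\omega_j(\lambda)=\sum_{\pi(i)<\pi(j)}\lambda_i-\sum_{i<j}\lambda_i .
\]
Let $\Gamma_\pi(\lambda)\in\mathcal{E}$ be the map that translates each $I_j(\lambda)$ by $\omega_j(\lambda)$. The permutation $\pi$ is \emph{unpartitioned} if there is no $j$ with $\pi(j+1)=\pi(j)+1$. In that case we call $\Gamma_\pi(\Lambda_n)$ a \emph{cell}.

The model actions rotate several adjacent intervals independently. Given $\ell\in\Lambda_m$ and $\alpha\in\mathbb{T}^m=\mathbb{R}^m/\mathbb{Z}^m$, define $R_{\ell,\alpha}\in\mathcal{E}$ by
\[
R_{\ell,\alpha}\big(\beta_{i-1}(\ell)+s\big)=\beta_{i-1}(\ell)+\big((s+\alpha_i\ell_i)\bmod \ell_i\big),
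\qquad 0\le s<\ell_i .
\]
The homomorphism $\alpha\mapsto R_{\ell,\alpha}$ is a \emph{standard torus action}. A \emph{rotation action} is an action of the form $f_t=hR_{\ell,ta}h^{-1}$, with $h\in\mathcal{E}$, $\ell\in\Lambda_m$ and $a\in\mathbb{R}^m$.

\begin{theorem}[Novak {\bf\cite{Novak10}}]\label{main}
Give $\mathcal{E}$ a group topology in which, for each $n$ and each unpartitioned $\pi\in\Sigma_n$, the map $\Gamma_\pi\co\overline{\Lambda}_n\to\mathcal{E}$ is continuous and carries $\Lambda_n$ homeomorphically onto $\Gamma_\pi(\Lambda_n)$. Then the continuous actions $\mathbb{R}\to\mathcal{E}$ are precisely the rotation actions.
\end{theorem}

Three ideas are taken from the proof in {\bf\cite{Novak10}}: the use of Baire category, the reduction to a time interval on which the action stays in one cell, and the recognition of rotation actions by a local condition. The simplifications are as follows.

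\begin{itemize}
\item[(1)] In {\bf\cite{Novak10}} the number of discontinuities of $f_t$ is shown to be lower semicontinuous, subadditive and locally bounded, and the cell is found near a time at which this number is maximal. Here Baire's theorem is applied to compact subsets of the cells. It gives the cell at once, and no discontinuities are counted.

\item[(2)] In {\bf\cite{Novak10}} orbits are first shown to be locally continuous and then, by invariance of measure, locally linear. The fixed set needs a further argument. Here one functional equation gives a constant speed, possibly zero, on each interval of the partition.

\item[(3)] In {\bf\cite{Novak10}} the conjugacy is found by a case analysis of what happens when an orbit reaches the end of an interval. Here the orbit maps are seen directly to be piecewise translations, and the conjugacy is their concatenation.
\end{itemize}

Section~\ref{topology} contains two preliminary facts that are left implicit in {\bf\cite{Novak10}}: the topology is Hausdorff, and rotation actions are continuous. The classification itself is proved in Section~\ref{proof}.

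\section{Cells and Topology of $\mathcal{E}$}\label{topology}

From now on $\mathcal{E}$ carries a topology as in Theorem~\ref{main}.

The countably many cells cover $\mathcal{E}$. Indeed, write $f=\Gamma_\pi(\lambda)$ with $\lambda\in\Lambda_n$ and $n$ as small as possible. If $\pi(j+1)=\pi(j)+1$, then $\omega_{j+1}(\lambda)=\omega_j(\lambda)$ and two intervals can be merged. So $\pi$ is unpartitioned.

The first lemma may be skipped if topological groups are Hausdorff by convention.

\begin{lemma}\label{hausdorff}
The group $\mathcal{E}$ is Hausdorff.
\end{lemma}

\noindent\emph{Proof}: It suffices to show that the normal subgroup $N=\overline{\{id\}}$ is trivial. The topology of $N$ is indiscrete and each cell is Hausdorff, so $N$ meets each cell at most once. Hence $N$ is countable.

Suppose that $g\in N$ and $g(x)=y\ne x$. For any $z\in[0,1)\setminus\{x,y\}$, let $h\in\mathcal{E}$ swap two short intervals with left endpoints $y$ and $z$, neither containing $x$, and fix all other points. Then $hgh^{-1}\in N$ sends $x$ to $z$. Thus $N$ is uncountable, a contradiction. \ $\square$

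\begin{proposition}\label{easy}
Every rotation action is continuous.
\end{proposition}

\noindent\emph{Proof}: The permutation $\sigma=(1\ 2)(3\ 4)\cdots(2m-1\ \ 2m)$ is unpartitioned, and for $\alpha\in[0,1]^m$,
\[
R_{\ell,\alpha}=\Gamma_\sigma\big((1-\alpha_1)\ell_1,\ \alpha_1\ell_1,\ \ldots,\ (1-\alpha_m)\ell_m,\ \alpha_m\ell_m\big).
\]
So $\alpha\mapsto R_{\ell,\alpha}$ is continuous on $[0,1]^m$, and hence on its quotient $\mathbb{T}^m$. Since conjugation by $h$ is continuous, so is $t\mapsto hR_{\ell,ta}h^{-1}$. \ $\square$

\section{Proof of the Classification}\label{proof}

We begin with a local criterion, a variant of the one in {\bf\cite{Novak10}}. A map defined on a half-open interval is a \emph{piecewise translation} if it is a translation on each member of a finite partition into half-open intervals. Such a map is right-continuous, and its image is a finite union of half-open intervals. If it is injective, it preserves length.

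\begin{lemma}\label{criterion}
Let $t\mapsto f_t$ be an action. Suppose there are a partition of $[0,1)$ into half-open intervals $I_1,\ldots,I_n$ and real numbers $v_1,\ldots,v_n$ such that, for each $j$ and each interior point $x$ of $I_j$,
\begin{equation}\label{local}
f_t(x)=x+v_jt\quad\text{for all $t$ sufficiently close to $0$.}
\end{equation}
Then $t\mapsto f_t$ is a rotation action.
\end{lemma}

\noindent\emph{Proof}: Call a set $C\subseteq[0,1)$ a \emph{circle} if there are $\ell>0$, $w\in\mathbb{R}$ and a bijective piecewise translation $\phi\co[0,\ell)\to C$ such that
\begin{equation}\label{circle}
f_t(\phi(s))=\phi\big((s+wt)\bmod\ell\big)\quad\text{for all $s\in[0,\ell)$ and $t\in\mathbb{R}$.}
\end{equation}
We show that each $I_j$ lies in a circle.

If $v_j=0$, each interior point of $I_j$ is fixed by $f_t$ for small $t$, and hence for all $t$. The left endpoint is fixed by right-continuity. So $I_j$ is itself a circle, with $w=0$.

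If $w=v_j\ne0$, take an interior point $x$ of $I_j$ and parametrize its orbit $C$ by
\[
\phi(s)=f_{s/w}(x),\qquad s\in\mathbb{R}.
\]
By \eqref{local} there is $\epsilon>0$ with $\phi(u)=x+u$ for $0\le u<\epsilon$. Therefore
\[
\phi(k\epsilon+u)=f_{k\epsilon/w}(x+u)\qquad(k\in\mathbb{Z},\ 0\le u<\epsilon).
\]
Each $f_{k\epsilon/w}$ is an interval exchange, so $\phi$ is a piecewise translation on every interval $[0,L)$. As its image has length at most $1$, it is not injective on $[0,2)$. The subgroup $\{s\co f_{s/w}(x)=x\}$ of $\mathbb{R}$ is therefore nontrivial. It misses $(0,\epsilon)$, so it equals $\ell\mathbb{Z}$ for some $\ell>0$. Thus $\phi$ has period $\ell$ and maps $[0,\ell)$ bijectively onto $C$. Since $f_t(\phi(s))=\phi(s+wt)$, the orbit $C$ is a circle.

By \eqref{local}, every orbit meets the interior of $I_j$ in an open set. This interior is connected, so it lies in $C$. Being a finite union of half-open intervals, $C$ also contains the left endpoint of $I_j$.

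Each circle we have found is either a pointwise fixed interval $I_j$ or a nontrivial orbit, so any two of them are equal or disjoint. The distinct ones $C_1,\ldots,C_m$ therefore partition $[0,1)$. Let $\ell_i,w_i,\phi_i$ be the data of $C_i$. Then $\sum\ell_i=1$, and
\[
h(\ell_1+\cdots+\ell_{i-1}+s)=\phi_i(s),\qquad 0\le s<\ell_i,
\]
defines an interval exchange $h$. By \eqref{circle}, $h^{-1}f_th=R_{(\ell_1,\ldots,\ell_m),\,ta}$ with $a_i=w_i/\ell_i$. \ $\square$

\medskip

In view of Proposition~\ref{easy} and Lemma~\ref{criterion}, the following completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{baire}
Every continuous action $t\mapsto f_t$ satisfies the hypothesis of Lemma~\ref{criterion}.
\end{proposition}

\noindent\emph{Proof}: Each $\Lambda_n$ is a countable union of compact sets. So $\mathcal{E}$ is covered by countably many sets $\Gamma_\pi(K)$, with $\pi$ unpartitioned and $K\subseteq\Lambda_n$ compact. These sets are compact, hence closed by Lemma~\ref{hausdorff}. Their preimages under $t\mapsto f_t$ form a countable closed cover of $\mathbb{R}$, and by the Baire Category Theorem one of the preimages has an interior point $t_0$. Since $\Gamma_\pi|_{\Lambda_n}$ is a homeomorphism onto its image, for $t$ near $0$ we have
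\[
f_{t_0+t}=\Gamma_\pi(\lambda(t)),\quad\text{with $\lambda(t)\in\Lambda_n$ continuous in $t$.}
\]

Take the partition $I_j=I_j(\lambda(0))$. Fix $j$, and put
\[
c(t)=\omega_j(\lambda(t))-\omega_j(\lambda(0)).
\]
This function is continuous near $0$, and $c(0)=0$. Let $x$ be an interior point of $I_j$. For all $(t,y)$ close to $(0,x)$, continuity gives $y\in I_j(\lambda(t))$ and $y+c(t)\in I_j$, so that
\[
f_{t_0}(f_t(y))=y+\omega_j(\lambda(t))=f_{t_0}(y+c(t)).
\]
Cancelling $f_{t_0}$, we obtain
\begin{equation}\label{translation}
f_t(y)=y+c(t)\quad\text{for all $(t,y)$ close to $(0,x)$.}
\end{equation}
Apply this to the identity $f_{s+t}(x)=f_t(f_s(x))$, noting that $f_s(x)=x+c(s)$ is close to $x$ for small $s$. The result is Cauchy's equation
\[
c(s+t)=c(s)+c(t),\qquad |s|,|t|\le\eta,
\]
for some $\eta>0$. Hence $c(r\eta)=r\,c(\eta)$ for all rational $r\in[-1,1]$, and by continuity $c$ is linear near $0$. Its slope $v_j$ does not depend on $x$, because $c$ does not. Now \eqref{translation} with $y=x$ is \eqref{local}. \ $\square$

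\end{document}
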